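\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\rF}{\mathscr{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\AK}{\mathbf{A}_{\mu,\vartheta}^{K}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\allowdisplaybreaks

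\begin{document}

\title{A convergence criterion for sticky SDEs with local times\\
and homogenization of arbitrarily placed interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multivariate diffusions in the presence of parallel semipermeable sticky
interfaces. The interfaces are distributed according to an arbitrary measure with bounded
mass per unit length, and the diffusion may degenerate along them. We prove that the
corresponding SDE with local times has a unique weak solution, and that a sequence of such
solutions converges weakly if and only if certain explicit flux measures converge vaguely.
This describes all homogenized limits, including those with fractal or merged interfaces.

For the regularly spaced interfaces of Aryasova, Pavlyukevich and Pilipenko, we strengthen
weak convergence to convergence in $L^p$ and find its exact order. For general interfaces
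no such strengthening is possible: a planar equation with additive noise, smooth
coefficients and one interface can fail to have a strong solution.
\end{abstract}

\section{Setting and the main results}

The purpose of homogenization is to replace a medium with a fine microstructure by an
effective one. This paper concerns layered media, in which a diffusion meets many parallel
semipermeable interfaces (membranes). The prototype with one membrane is the skew Brownian
motion $X=x+W+\beta L^0(X)$ of \cite{HS}. Here and below, $L^a(X)$ is the symmetric local time
of $X$ at $a$.

Aryasova, Pavlyukevich and Pilipenko \cite{APP} considered a process
$Z^\e=(X^\e,Y^\e)$ in $\bR\times\bR^d$ with membranes $\{a_k^\e\}\times\bR^d$, together with a
clock $A^\e$:
\begin{equation}\label{e:model}
\begin{aligned}
Z^\e_t&=z+\int_0^t\sigma(s,Z^\e_s)\,\di W_s+\int_0^t b(s,Z^\e_s)\,\di s
+\delta\sum_k\int_0^t(\beta,\theta)(s,Z^\e_s)\,\di L^{a_k^\e}_s(X^\e),\\
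A^\e_t&=t+\lambda\sum_k\int_0^t\gamma(s,Z^\e_s)\,\di L^{a_k^\e}_s(X^\e).
\end{aligned}
\end{equation}
The Brownian motion $W$ is $m$-dimensional. The functions $\beta\in\bR$, $\theta\in\bR^d$ and
$\gamma\ge0$ describe permeability, sliding and stickiness, and the sticky diffusion is
$Z^\e\circ(A^\e)^{-1}$. We give the $x$-coordinate the index $0$ and put $\Sigma=\sigma\sigma^\top$.

The main result of \cite{APP}, Theorem 1.3 there, requires regular spacing:
$a^\e_{k+1}-a^\e_k=\e\,\sd(a_k^\e)+o(\e)$ uniformly in $k\in\mathbb Z$, where $\sd$ is bounded and
Lipschitz and $\inf\sd>0$. It states that if $\delta/\e\to\fp<\infty$ and $\lambda/\e\to\fq<\infty$,
then $(Z^\e,A^\e)$ converges weakly to the solution of
\begin{equation}\label{e:hom}
\begin{aligned}
Z_t&=z+\int_0^t\sigma(s,Z_s)\,\di W_s
+\int_0^t\Big(b+\fp\,(\beta,\theta)\frac{\Sigma^{00}}{\sd}\Big)(s,Z_s)\,\di s,\\
A_t&=t+\int_0^t\fq\Big(\gamma\frac{\Sigma^{00}}{\sd}\Big)(s,Z_s)\,\di s .
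\end{aligned}
\end{equation}

Our aim is to drop the spacing condition, to let every membrane have its own coefficients,
and to decide exactly when a limit exists.
A \emph{membrane system} is a pair $(\mu,\vt)$, where $\mu$ is a non-negative Radon measure on
$\bR$ and $\vt=(\beta,\theta,\gamma)$ is a Borel function of $(t,x,y)$ with $\gamma\ge0$. The
associated equation for $Z=(X,Y)$ and $A$ is
\begin{equation}\label{e:main}
\begin{aligned}
Z_t&=z+\int_0^t\sigma(s,Z_s)\,\di W_s+\int_0^t b(s,Z_s)\,\di s
+\int_0^t(\beta,\theta)(s,Z_s)\,\di\Lambda_s,\\
A_t&=t+\int_0^t\gamma(s,Z_s)\,\di\Lambda_s,\qquad\text{where}\quad
\Lambda_t=\int_\bR L^a_t(X)\,\mu(\di a).
\end{aligned}
\end{equation}
Equation \eqref{e:model} corresponds to the system
\begin{equation}\label{e:mue}
\mu_\e(B)=\e\,\#\{k\colon a_k^\e\in B\},\qquad
\vt_\e=\Big(\frac\delta\e\beta,\frac\delta\e\theta,\frac\lambda\e\gamma\Big),
\end{equation}
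and \eqref{e:hom} corresponds to the measure $\di x/\sd(x)$ and $\vt_0=(\fp\beta,\fp\theta,\fq\gamma)$.

The first two assumptions below are those of \cite[Theorem 1.3]{APP}. They are in force
throughout the paper.

\smallskip\noindent
$\mathbf A_{b,\sigma}^{\mathrm{Lip}_b}$: The functions $b$ and $\sigma$ are bounded and Lipschitz in $(t,x,y)$.

\smallskip\noindent
$\mathbf A_{\Sigma^{00}}$: $\inf_{t,x,y}\Sigma^{00}(t,x,y)>0$.

\smallskip\noindent
$\AK$: For every $x$, the function $(t,y)\mapsto\vt(t,x,y)$ is bounded by $K$ and
$K$-Lipschitz, and
\[
\mu([x,x+1])\le K,\qquad \sup_{t,y}|\beta(t,x,y)|\,\mu(\{x\})\le1-1/K .
\]
No regularity of $\vt$ in $x$ is required. The measure $\mu$ may be singular continuous or have
a dense set of atoms.

\begin{thm}\label{t:EU}
Under Assumption $\AK$, equation \eqref{e:main} has a weak solution for every $z$. The solution
is unique in law, and $(t,Z_t)$ is a strong Markov process.
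\end{thm}

For comparison, uniqueness in \cite[Theorem 1.1]{APP} is proved for separated membranes,
time-independent coefficients, uniformly elliptic $\Sigma$ and $\beta,\theta\in C^2$.

To state the limit theorem, fix $(t,y)$ and write $c(a)=\beta(t,a,y)$. Let $\mu^{\mathrm c}$ be the
non-atomic part of $\mu$. The \emph{weight} $r=r(t,\cdot,y)>0$ is defined by
$\int_0^1r(x)\,\di x=1$ and
\begin{equation}\label{e:r}
\frac{r(x)}{r(x')}=\exp\Big(2\int_{(x',x]}c\,\di\mu^{\mathrm c}\Big)
\prod_{x'<a\le x}\frac{1+c(a)\mu(\{a\})}{1-c(a)\mu(\{a\})},\qquad x'<x .
\end{equation}
The \emph{flux} of the system is the family of vector-valued measures
\[
J^{t,y}(\di a)=\bar r(t,a,y)\,\vt(t,a,y)\,\mu(\di a),\qquad
\bar r(t,a,y)=\tfrac12\big(r(t,a-,y)+r(t,a+,y)\big).
\]
By a solution with initial time $t_0$ we mean a solution of \eqref{e:main} with the coefficients
evaluated at $t_0+s$. The following theorem is the main result of the paper.

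\begin{thm}\label{t:crit}
Let $(\mu_n,\vt_n)$, $n\in\mathbb N$, satisfy $\AK$ with the same $K$. Denote their fluxes by $J_n$
and the solutions of \eqref{e:main} by $(Z^n,A^n)$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] For every $(t,y)$, the measures $J_n^{t,y}$ converge vaguely.
\item[\rm(b)] For every initial time and initial point, $(Z^n,A^n)$ converges weakly.
\end{enumerate}
In this case $\lim_nJ_n$ is the flux of a system $(\mu,\vt)$ that satisfies
$\mathbf A^{K'}_{\mu,\vt}$ for some $K'$, and for the corresponding solution $(Z,A)$
\begin{equation}\label{e:conv}
\big(Z^n,A^n,Z^n\circ(A^n)^{-1}\big)\Rightarrow\big(Z,A,Z\circ A^{-1}\big).
\end{equation}
Moreover, {\rm(a)} always holds along a subsequence.
\end{thm}

For the model \eqref{e:model} the limit is explicit, whatever the positions of the membranes.

\begin{cor}\label{c:tanh}
Let $\beta,\theta$ be bounded and Lipschitz, let $\gamma\ge0$ be bounded and continuous, and let
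$\delta/\e\to\fp<\infty$ and $\lambda/\e\to\fq<\infty$ as $\e\to0$. Let $\{a^\e_k\}_k$ be any families of
distinct points such that $\sup_{\e,x}\mu_\e([x,x+1])<\infty$ and $\mu_\e\to\mu$ vaguely. Then the
solutions of \eqref{e:model} converge, in the sense of \eqref{e:conv}, to the solution of
\eqref{e:main} for the system $(\mu,\psi\vt_0)$, where $\vt_0=(\fp\beta,\fp\theta,\fq\gamma)$ and
\[
\psi(t,x,y)=\frac{\tanh\big(\fp\beta(t,x,y)\mu(\{x\})\big)}{\fp\beta(t,x,y)\mu(\{x\})},
\qquad \frac{\tanh0}{0}:=1 .
\]
\end{cor}

The convergence to \eqref{e:hom} is the special case $\mu(\di x)=\di x/\sd(x)$. For regularly
spaced membranes we can say more. Put
\[
\varrho=\e+\Big|\frac\delta\e-\fp\Big|+\Big|\frac\lambda\e-\fq\Big|
+\sup_{k\in\mathbb Z}\Big|\frac{a^\e_{k+1}-a^\e_k}{\e}-\sd(a_k^\e)\Big| .
\]

\begin{thm}\label{t:rate}
Let $\beta,\theta,\gamma,\sd$ be bounded and Lipschitz, let $\inf\sd>0$, and let $\varrho\to0$. Let
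$(Z^\e,A^\e)$ be a weak solution of \eqref{e:model}, and let $(Z,A)$ be the strong solution of
\eqref{e:hom} driven by the same Brownian motion. Then for all $p\ge2$, $T>0$ and small $\varrho$
\[
\Big\|\sup_{t\le T}\big|(Z^\e_t,A^\e_t)-(Z_t,A_t)\big|\Big\|_p\le C_{p,T}\,\varrho .
\]
If $\varrho=\mathcal O(\e)$ and $\vt_0(0,z)\neq0$, then the order $\e$ is exact: for every
sufficiently small $t>0$,
\[
\liminf_{\e\to0}\e^{-1}\big\|(Z^\e_t,A^\e_t)-(Z_t,A_t)\big\|_2>0 .
\]
\end{thm}

Taking $\gamma=0$, we obtain $L^p$-convergence of $Z^\e$ under exactly the hypotheses for which
\cite{APP} gives weak convergence. It is natural to ask whether Theorems \ref{t:EU} and
\ref{t:crit} have strong versions as well. They do not.

\begin{thm}\label{t:no}
There are bounded $C^\infty$ functions $g,\theta,\chi$ with bounded derivatives such that the
planar system
\begin{equation}\label{e:ce}
X_t=W^0_t+\int_0^tg(s)\chi(Y_s)\,\di s,\qquad Y_t=W^1_t+\int_0^t\theta(s)\,\di L^0_s(X)
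\end{equation}
has no strong solution, and pathwise uniqueness fails for it. If $\di L^0_s(X)$ is replaced by
$\varphi_n(X_s)\,\di s$, where $\varphi_n$ are mollifiers, then the strong solutions of the resulting
equations converge weakly, but no subsequence of them converges in probability.
\end{thm}

\begin{exa}
Let $\beta\ne0$, $\theta$ and $\gamma$ be constant, and let $\delta=\lambda=\e$. If
$\lfloor\mathsf m/\e\rfloor$ membranes collapse to the origin, Corollary \ref{c:tanh} gives one
sticky membrane with the coefficients $(\beta,\theta,\gamma)\tanh(\mathsf m\beta)/\beta$. Thus sliding and
stickiness remain bounded however large $\mathsf m$ is. If instead $\mu_\e$ tends to the Cantor
measure, the limit slides and sticks on a Cantor set of hyperplanes.

Now let two membranes of unit mass be located at $-1/n$ and $1/n$, with constant coefficients
$\vt_1$ and $\vt_2$, $|\beta_i|<1$. Up to a common factor, the weight takes the values
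$(1-\beta_1)(1-\beta_2)$, $(1+\beta_1)(1-\beta_2)$ and $(1+\beta_1)(1+\beta_2)$. By Theorem \ref{t:crit},
the limit is one membrane with
\[
\vt=\frac{(1-\beta_2)\vt_1+(1+\beta_1)\vt_2}{1+\beta_1\beta_2}.
\]
The effective sliding depends on the order of the two membranes. In particular, the limit of
the measures $\vt_n\mu_n$ does not determine the limit process.
\end{exa}

\begin{rem}
The Lipschitz condition in $y$ cannot be relaxed to a H\"older condition: for $\alpha\in(0,1)$, the
equation $Y=\int(|Y|^\alpha\wedge1)\,\di L^0(W)$ has both a zero and a non-zero solution.
The uniform mass bound cannot be dropped from Theorem \ref{t:crit}. Indeed, by It\^o's formula,
$\int_0^tn\cos(nW_s)\,\di s=-2\int_0^t\sin(nW_s)\,\di W_s+\mathcal O(1/n)$, and this converges weakly
to a non-trivial martingale, not to a drift. The regimes $\fp=\infty$ and $\fq=\infty$ of \cite{APP},
and perfectly reflecting membranes, are not treated here.
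\end{rem}

In dimension one, with time-independent coefficients, the theory is classical. Le Gall \cite{LG}
proved pathwise uniqueness and strong convergence for equations with a measure in the drift;
our weight is, up to normalization, the reciprocal of the derivative of his scale function.
Freidlin and Wentzell \cite{FW} characterized weak convergence through scale functions and speed
measures. Theorem \ref{t:crit} is a multivariate counterpart of these results. The hyperbolic
tangent in the effective permeability is known from Portenko \cite{Por} and \cite{LG}. Merging
membranes on the line were studied by Makhno \cite{Mak} and Krykun \cite{Kry}.

In higher dimensions, weak existence and uniqueness for one hyperplane are due to Takanobu
\cite{Tak1,Tak2}; Atar and Budhiraja \cite{AB} gave a short proof for additive noise. They also
asked whether pathwise uniqueness holds. Their coefficients do not depend on time, so Theorem
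\ref{t:no} settles only the time-dependent variant of that question. Bass and Chen \cite{BC}
treated Brownian motion with a drift measure in a Kato class, which does not contain the
surface measure of a hyperplane. Homogenization of regularly spaced membranes was carried out
in \cite{APP24,APP}.

Several ideas in the proofs are borrowed. The analysis of exits from thin strips by freezing the
coefficients follows \cite{APP24,APP}. The uniqueness proof doubles the variables as in the theory
of viscosity solutions \cite{CIL}, and it uses a concave distance and a coupling in the spirit of
Eberle and Zimmer \cite{EZ}. Theorem \ref{t:rate} uses the standard corrector method. The example
in Theorem \ref{t:no} is built on time intervals accumulating at zero, like Tsirelson's
\cite{Tsi}, and its mechanism resembles the non-uniqueness for second order SDEs in \cite{GLMNS}.
For drifts of negative H\"older regularity, pathwise non-uniqueness with additive noise was
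obtained by Hess-Childs and Rowan \cite{HCR}.

\medskip\noindent
\textbf{Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, $\Rightarrow$ for weak convergence in
the space of continuous functions on $\bR_+$, and u.c.p.\ for locally uniform convergence in
probability. Vague convergence is tested on continuous functions with compact support.
Mollifiers $\varphi_n$ are smooth probability densities supported in $[-1/n,1/n]$. Functions $k$ of
locally bounded variation are taken right-continuous, and $\bar k(a)=\frac12(k(a-)+k(a))$.
Constants $C$ may change from line to line.

We use the following facts about a continuous semimartingale $X$ with finite variation part $V$,
see \cite[Section VI.1]{RY}. The local time $L^a_t$ has a version that is continuous in $t$, locally
bounded, and has one-sided limits in $a$ given by
\begin{equation}\label{e:Lpm}
L^{a\pm}_t=L^a_t\pm\int_0^t\bI(X_s=a)\,\di V_s .
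\end{equation}
The measure $\di L^a$ is carried by $\{X=a\}$, and
$\int_0^tf(X_s)\,\di\langle X\rangle_s=\int f(a)L^a_t\,\di a$. If $g'$ has locally bounded variation,
the It\^o--Tanaka formula reads
$g(X_t)-g(X_0)=\int_0^t\overline{g'}(X_s)\,\di X_s+\frac12\int L^a_t\,\di g'(a)$.

\section{Dynamics in a strip. Estimates and a coupling}

We proceed in four steps.

\step1 We begin with three reductions. Since $Y$ may be degenerate, we can include $t$ and $A$
among its coordinates; for $t<0$ the coefficients keep their values at $t=0$. From now on we
therefore study the autonomous equation
\begin{equation}\label{e:aut}
Z_t=z+\int_0^t\sigma(Z_s)\,\di W_s+\int_0^tb(Z_s)\,\di s+\int_0^t\vt(Z_s)\,\di\Lambda_s,
\qquad z=(x,y),\quad\vt=(\beta,\theta),
\end{equation}
and write $r(x,y)$ and $J^y$ for the weight and the flux. We enlarge $K$ so that it bounds
$b$, $\sigma$, their Lipschitz constants, and $1/\Sigma^{00}$. In Sections 2--4, constants depend only on
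$K$ and the dimensions unless stated otherwise.

Next, the drift can be absorbed into the membranes. Let $\tilde\mu=\mu+\mathrm{Leb}$ and
$q=\di\mu/\di\tilde\mu\in[0,1]$. By the occupation times formula, \eqref{e:aut} does not change if
$(b,\mu,\vt)$ is replaced by $(0,\tilde\mu,q\vt+(1-q)b/\Sigma^{00})$. Since $q=1$ at the atoms, $\AK$
is preserved with a larger $K$. We call this the \emph{driftless form}. The new functional
$\Lambda$ is the old one plus $\langle X\rangle$, so in the driftless form $\Lambda_t\ge t/K$.

Finally, $L^a_t=\lim_{\eta\downarrow0}(2\eta)^{-1}\int_0^t\bI(|X_s-a|\le\eta)\Sigma^{00}(Z_s)\,\di s$ for all
$a,t$. Hence $\Lambda$ is a measurable additive functional of the path of $Z$. A law on the path
space is the law of a solution if and only if $\Lambda$ is finite and continuous and
$Z-z-\int b(Z)\,\di s-\int\vt(Z)\,\di\Lambda$ is a local martingale starting at $0$ with bracket
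$\int\Sigma(Z)\,\di s$. The martingale property is inherited by regular conditional laws, see
\cite[Theorems 1.2.10 and 6.1.3]{SV}. This gives the \emph{restart property}: given the path up to
a finite stopping time $S$, the conditional law of $Z_{S+\cdot}$ is a.s.\ the law of a solution
starting at $Z_S$.

\step2 Let $c\colon\bR\to[-K,K]$ be Borel with $|c(a)|\mu(\{a\})\le1-1/K$, and let $r_c>0$ satisfy
\eqref{e:r}. Equivalently, $\di r_c=2\bar r_c\,c\,\di\mu$. The function $\log\frac{1+u}{1-u}$ is Lipschitz
on $|u|\le1-1/K$. Hence, for $|x-x'|\le R$,
\begin{equation}\label{e:rb}
\Big|\log\frac{r_c(x)}{r_c(x')}\Big|\le C_R,\qquad
\Big|\log\frac{r(x,y)}{r(x',y)}-\log\frac{r(x,y')}{r(x',y')}\Big|\le C_R|y-y'| .
\end{equation}

\begin{lem}\label{l:ito}
Let $k$ have locally bounded variation, and let $g'=k/r_c$. For every continuous semimartingale $X$,
with $\Lambda=\int L^a(X)\,\mu(\di a)$,
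\[
g(X_t)-g(X_0)=\int_0^t\overline{g'}(X_s)\big(\di X_s-c(X_s)\,\di\Lambda_s\big)
+\int_\bR L^a_t\,\frac{\di k(a)}{2\bar r_c(a)} .
\]
\end{lem}
\begin{proof}
The product rule gives
$\di k=\bar r_c\,\di g'+\overline{g'}\,\di r_c=\bar r_c(\di g'+2\overline{g'}c\,\di\mu)$.
Substitute this into the It\^o--Tanaka formula.
\end{proof}

\step3 We estimate exits from a strip, uniformly over all membrane systems.

\begin{lem}\label{l:exit}
Let $Z$ solve \eqref{e:aut}, let $I\ni x$ be an open interval of length $|I|\le R$, and let $\tau$ be the
exit time of $X$ from $I$. Let $e$ be an endpoint of $I$ and $\eta=|x-e|$. Then for $p\in\mathbb N$, with
constants that also depend on $R$ and $p$,
\begin{gather}
\P(X_\tau\ne e)\le C\eta/|I|,\qquad \sup_a\E(L^a_\tau)^p\le C\eta|I|^{p-1},\label{e:ex1}\\
\E\Lambda_\tau\le C\eta,\qquad \E\Lambda_\tau^p\le C|I|^{p-1}\E\Lambda_\tau,\qquad
\E\tau^p+\E\sup_{t\le\tau}|Z_t-z|^{2p}\le C\eta|I|^{2p-1}.\label{e:ex2}
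\end{gather}
If $I=(x-\eta,x+\eta)$, then also
\begin{equation}\label{e:ex3}
\P(\tau\le t)\le Ct/\eta^2,\qquad \E\tau\ge\eta^2/C .
\end{equation}
\end{lem}
\begin{proof}
We may use the driftless form and assume that $e$ is the left endpoint. Put
$\beta^*(a)=\sup_y|\beta(a,y)|$ and normalize the weights by $r_c(x)=1$.

For $a\in\bar I$, apply Lemma \ref{l:ito} with $c=\beta^*$, $k=\bI_{(-\infty,a)}$ and $g(e)=0$. Since
$\overline{g'}\ge0$ and $\beta\le c$,
\[
\E g(X_{t\wedge\tau})+\frac{\E L^a_{t\wedge\tau}}{2\bar r_c(a)}\le g(x)\le C\eta .
\]
As $g\ge0$ on $\bar I$, we get $\E L^a_\tau\le C\eta$. Integration in $a$ gives $\E\Lambda_\tau\le C\eta$ and
$\E\tau\le C\eta|I|$. If $a$ is the right endpoint, then $g(a)\ge|I|/C$, which gives the bound for
$\P(X_\tau\neq e)$.

Let $\Gamma$ be a continuous increasing process with $\Gamma_0=0$ and
$\E[\Gamma_\tau-\Gamma_S|\rF_S]\le B$ for all stopping times $S\le\tau$. Iterating the identity
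$(\Gamma_\tau-\Gamma_S)^p=p\int_S^\tau(\Gamma_\tau-\Gamma_t)^{p-1}\di\Gamma_t$, we get
$\E\Gamma_\tau^p\le p!\,B^{p-1}\E\Gamma_\tau$. The preceding argument, started at time $S$, gives $B=C|I|$
for $L^a$ and $\Lambda$, and $B=C|I|^2$ for $\Gamma_t=t$. Together with the BDG inequality, this
proves \eqref{e:ex1} and \eqref{e:ex2}.

For \eqref{e:ex3}, take $c=\beta^*\sgn(\cdot-x)$, $k(a)=a-x$ and $g(x)=0$. Then
$\overline{g'}(\beta-c)\le0$ and $g(a)\ge(a-x)^2/C$ on $\bar I$. Lemma \ref{l:ito} yields
$\E(X_{t\wedge\tau}-x)^2\le C\,\E(t\wedge\tau)$, and both bounds follow.
\end{proof}

For $\kappa\in(0,1]$, put $|v|_\kappa=(\kappa^2+|v|^2)^{1/2}$. This function is $1$-Lipschitz. With
$H=|v|_\kappa$, concavity of the fourth root gives
\begin{equation}\label{e:conc}
|v+u|_\kappa^{1/2}\le H^{1/2}+\tfrac14H^{-3/2}\big(2\,v\cdot u+|u|^2\big).
\end{equation}
The next lemma bounds the cost of waiting until $X$ reaches a nearby level.

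\begin{lem}\label{l:wait}
Let $Z$ be a solution in the driftless form, let $0<\eta=|x-x'|<\kappa$, and let $T$ be the first time
at which $X\in\{x',x'\pm1\}$. Then, for every $v$,
\[
\E|v+Y_T-y|_\kappa^{1/2}\le|v|_\kappa^{1/2}+C\eta\,|v|_\kappa^{-1/2}.
\]
\end{lem}
\begin{proof}
Let $H=|v|_\kappa$ and $R_j=(2^jH)\wedge1$, and let $T_j$ be the hitting time of $\{x',x'\pm R_j\}$, $j\ge0$.
By \eqref{e:ex2}, the vector $u=Y_{T_0}-y$ satisfies $|\E u|\le K\E\Lambda_{T_0}\le C\eta$ and
$\E|u|^2\le C\eta H$. So \eqref{e:conc} proves the assertion with $T_0$ in place of $T$.

If $R_j<1$, then $\P(T_{j+1}>T_j)\le C\eta/R_j$ by \eqref{e:ex1}. The restart property and
\eqref{e:ex2} then give $\E|Y_{T_{j+1}}-Y_{T_j}|^{1/2}\le C\eta R_j^{-1/2}$. These bounds sum to at most
$C\eta H^{-1/2}$. It remains to use $|v_1+v_2|_\kappa^{1/2}\le|v_1|_\kappa^{1/2}+|v_2|^{1/2}$.
\end{proof}

\step4 We couple two solutions that start on the same hyperplane.

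\begin{lem}\label{l:coup}
Let $Z,Z'$ be solutions in the driftless form starting at $z=(x,y)$ and $z'=(x,y')$. Let
$\eta\in(0,1]$, and let $\tau,\tau'$ be the exit times of $X,X'$ from $(x-\eta,x+\eta)$. Put
\[
\ell=\E\Lambda_\tau+\E\Lambda'_{\tau'},\qquad h=|y-y'|+\eta^{1/16},\qquad
\Delta=(Y_\tau-y)-(Y'_{\tau'}-y').
\]
Then $\ell\ge\eta^2/C$, and there is a coupling of $Z$ and $Z'$ such that
\begin{equation}\label{e:coup}
\P(X_\tau\ne X'_{\tau'})\le Ch\ell/\eta,\qquad|\E\Delta|\le Ch\ell,\qquad\E|\Delta|^2\le Ch^2\ell .
\end{equation}
\end{lem}
\begin{proof}
The bound $\ell\ge\eta^2/C$ follows from \eqref{e:ex3}. It suffices to couple the exit points
$Z_\tau$ and $Z'_{\tau'}$, since the paths can then be sampled conditionally on them.

1. \emph{First moments.} By \eqref{e:ex2} and the Cauchy--Schwarz inequality,
\[
\E\int_0^\tau|Y_s-y|\,\di\Lambda_s+\E\int_0^{\tau'}|Y'_s-y|\,\di\Lambda'_s
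\le|y-y'|\ell+C\eta\sqrt{\eta\ell}\le Ch\ell .
\]
Let $c=\beta(\cdot,y)$ and $r_c(x)=1$. Define $f'=1/r_c$ and $g'=k/r_c$, where
$\di k=2\bar r_c\,\theta(\cdot,y)\,\di\mu$ and $f,g,k$ vanish at $x$. In the strip we have
$1/C\le f'\le C$ and $|g'|\le C$. Lemma \ref{l:ito} gives
\[
\E f(X_\tau)=\mathcal O(h\ell),\qquad \E g(X_\tau)=\E(Y_\tau-Y_0)+\mathcal O(h\ell).
\]
The same relations hold for $Z'$, with the same $f$ and $g$. Let $\pi,\pi'$ be the probabilities that
$X,X'$ exit at $x+\eta$. The first relation gives $|\pi-\pi'|\le Ch\ell/\eta$. The second one gives
$|\E\Delta|\le C\eta|\pi-\pi'|+Ch\ell\le Ch\ell$.

It remains to find a coupling with $\P(X_\tau\neq X'_{\tau'})=|\pi-\pi'|$ that satisfies the third bound in
\eqref{e:coup}. If $\ell\ge\eta^{3/2}$, any coupling with this mismatch probability will do, because
$\E|\Delta|^2\le C\eta^2\le C\eta^{1/2}\ell$. So let $\ell<\eta^{3/2}$. Then
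$\E\Lambda_\tau^2\le C\eta^{5/2}$ by \eqref{e:ex2}.

2. \emph{Freezing the coefficients.} Let $\hat Z=z+\sigma(z)W$, let $\hat\tau$ be its exit time from the
strip, and let $S=\tau\wedge\hat\tau$. Then
\[
\E|Z_S-\hat Z_S|^2\le C\,\E\Big[\tau\sup_{t\le\tau}|Z_t-z|^2\Big]+C\,\E\Lambda_\tau^2\le C\eta^{5/2}.
\]
One of $X_S,\hat X_S$ equals $x\pm\eta$. Hence both $\eta^2-(X_S-x)^2$ and $\eta^2-(\hat X_S-x)^2$ are at most
$2\eta|X_S-\hat X_S|$. It\^o's formula for $(X-x)^2$ on $[S,\tau]$ and for $(\hat X-x)^2$ on $[S,\hat\tau]$ gives
$\E(\tau-S)+\E(\hat\tau-S)\le C(\eta^{9/4}+\eta\ell)\le C\eta^{9/4}$. By the It\^o isometry and Chebyshev's
inequality,
\begin{equation}\label{e:frozen}
\E|Z_\tau-\hat Z_{\hat\tau}|^2\le C\eta^{9/4},\qquad\P(X_\tau\ne\hat X_{\hat\tau})\le C\eta^{1/4}.
\end{equation}
The same holds for $Z'$, with $\sigma$ frozen at $z'$.

3. \emph{The coupling.} Let $\mathbf n(z)=\sigma^0(z)^\top/|\sigma^0(z)|$, where $\sigma^0$ is the row of
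$\sigma$ with index $0$. Let $\zeta$ and $T$ be the exit point and exit time of a standard Brownian
motion from $(-1,1)$, and let $\mathcal N$ be an independent standard Gaussian vector in $\bR^m$.
Splitting $W$ along $\mathbf n(z)$, we see that $\hat Z_{\hat\tau}-z$ has the law of
\[
\frac{\eta}{|\sigma^0(z)|}\,\sigma(z)\Big(\zeta\,\mathbf n(z)
+\sqrt T\,\big(\mathrm{Id}-\mathbf n(z)\mathbf n(z)^\top\big)\mathcal N\Big).
\]
The $x$-coordinate of this vector is $\eta\zeta$, and the vector is $C\eta$-Lipschitz in $z$ with respect
to $\|\cdot\|_2$. Use the same $(\zeta,T,\mathcal N)$ for $z$ and $z'$, and sample $Z_\tau$ and $Z'_{\tau'}$
conditionally on the respective frozen exit points. By \eqref{e:frozen},
\[
\E|\Delta|^2\le C\big(|y-y'|^2\eta^2+\eta^{9/4}\big),\qquad \P(D)\le C\eta^{1/4},
\quad\text{where } D=\{X_\tau\ne X'_{\tau'}\}.
\]
On $D$, couple the two conditional laws anew so that the $x$-coordinates agree with maximal
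probability. The total mismatch probability becomes $|\pi-\pi'|$. The new contribution of $D$ to
$\E|\Delta|^2$ is at most
$2\E[\bI_D(|Y_\tau-y|^2+|Y'_{\tau'}-y'|^2)]\le C\eta^{1/8}\eta^2$, by \eqref{e:ex2} with $p=2$. Thus
$\E|\Delta|^2\le Ch^2\eta^2\le Ch^2\ell$.
\end{proof}

\section{Proof of Theorem \ref{t:EU}}

\subsection{Existence}

Existence will follow from a general statement on limits of solutions.

\begin{prp}\label{p:lim}
Let $(\mu_n,\vt_n)$ and $(\mu,\vt)$ satisfy $\AK$, and let $J_n^y\to J^y$ vaguely for every $y$. Let
$z_n\to z$, and let $b_n\to b$ uniformly, where the $b_n$ are bounded by $K$ and $K$-Lipschitz. If
$(Z^n,W^n)$ solves \eqref{e:aut} with the data $(z_n,b_n,\mu_n,\vt_n)$, then $\{(Z^n,W^n)\}$ is tight, and
every limit point solves \eqref{e:aut} with the data $(z,b,\mu,\vt)$.
\end{prp}
\begin{proof}
1. \emph{Tightness.} Let $S$ be a finite stopping time of $Z^n$. By the restart property,
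\eqref{e:ex2} and \eqref{e:ex3},
\[
\P(\Lambda^n_{S+t}-\Lambda^n_S>u)\le Ct/\eta^2+C\eta/u,\qquad u>0,\ \eta\in(0,1].
\]
With $\eta=t^{1/3}$, this tends to zero as $t\to0$, uniformly in $n$ and $S$. This is Aldous's condition
\cite{Ald}, so the continuous processes $\Lambda^n$, which start at $0$, are tight. Since the
coefficients are bounded, $(Z^n,\Lambda^n,W^n)$ is tight as well.

Passing to a subsequence and using Skorokhod's representation, we assume that it converges
locally uniformly a.s.\ to $(Z,\Lambda^\infty,W)$. Then $W$ is a Brownian motion in the filtration of this
triple. By \cite[Theorem 2.2]{KP}, $\int F(Z^n)\,\di W^n\to\int F(Z)\,\di W$ u.c.p.\ for every
continuous $F$. Hence
\[
V^n:=\int_0^\cdot\vt_n(Z^n)\,\di\Lambda^n\to V:=Z-z-\int_0^\cdot\sigma(Z)\,\di W-\int_0^\cdot b(Z)\,\di s
\quad\text{u.c.p.},
\]
and $|\di V|\le K\,\di\Lambda^\infty$. So $X$ is a continuous semimartingale with
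$\di\langle X\rangle=\Sigma^{00}(Z)\,\di t$. Put $\Lambda=\int L^a(X)\,\mu(\di a)$. We have to show that
$D:=V-\int\vt(Z)\,\di\Lambda$ vanishes.

2. \emph{Test functions.} Fix $y$, and define $k_n$ by $\di k_n=2J_n^y$ and $\int_0^1k_n\,\di x=0$. Let
\[
f_n'=1/r_n(\cdot,y),\qquad g_n'=k_n/r_n(\cdot,y),\qquad f_n(0)=0,\quad g_n(0)=0,
\]
and define $k,f,g$ in the same way for the limit system. The measure $\di r_n(\cdot,y)$ is the
component of $2J^y_n$ with index $0$. By Helly's theorem and the normalizations,
$r_n(\cdot,y)\to r(\cdot,y)$ and $k_n\to k$ in $L^1_{\mathrm{loc}}$. By \eqref{e:rb}, on $[-R,R]$ we have
$1/C_R\le f_n'\le C_R$ and $|g_n'|\le C_R$, with $C_R$ independent of $n$ and $y$. Thus $f_n'\to f'$ and
$g_n'\to g'$ in $L^2_{\mathrm{loc}}$, and $f_n\to f$, $g_n\to g$ locally uniformly.

Let $N^n=\int\sigma^0(Z^n)\,\di W^n+\int b^0_n(Z^n)\,\di s$, and define $N$ likewise. Then
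\begin{equation}\label{e:si}
\int_0^\cdot g_n'(X^n)\,\di N^n\to\int_0^\cdot g'(X)\,\di N\quad\text{u.c.p.},
\end{equation}
and the same holds for $f_n'$. Indeed, let $\tau^n_R$ be the exit time of $X^n$ from $(-R,R)$. By
\eqref{e:ex1} and the occupation times formula,
$\E\int_0^{\tau_R^n}|F(X^n_s)|^2\di s\le C_R\int_{-R}^R|F|^2\di x$ for Borel $F$. For the limit we have
$\int_0^t|F(X_s)|^2\di s\le K\int|F(a)|^2L^a_t(X)\,\di a$, and $L^a_t(X)$ is a.s.\ bounded in $a$. So, up to an
error that is small in probability, we may replace $g_n'$ and $g'$ in \eqref{e:si} by one continuous
function close to $g'$ in $L^2(-R,R)$, with $R$ large. For continuous integrands the convergence
was noted in part 1.

3. \emph{Identification.} Put $Q^n=g_n(X^n)-g_n(X^n_0)-\int g_n'(X^n)\,\di N^n-V^n$. By Lemma
\ref{l:ito},
\[
\di Q^n=\Big[\overline{g_n'}(X^n)\big(\beta_n(Z^n)-\beta_n(X^n,y)\big)
+\vt_n(X^n,y)-\vt_n(Z^n)\Big]\di\Lambda^n .
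\]
So $|\di Q^n|\le C_R|Y^n-y|\,\di\Lambda^n$ before $\tau_R^n$. By part 2, $Q^n$ converges u.c.p.\ to
$Q=g(X)-g(x)-\int g'(X)\,\di N-V$. Hence $|\di Q|\le C_R|Y-y|\,\di\Lambda^\infty$ before the exit time
$\tau_R$ of $X$. On the other hand, Lemma \ref{l:ito} applied to $X$ gives
\[
\di Q=\overline{g'}(X)\big(\di V^0-\beta(X,y)\,\di\Lambda\big)+\vt(X,y)\,\di\Lambda-\di V .
\]
With $\Gamma=\Lambda+\Lambda^\infty$, we conclude that
$|\overline{g'}(X)\,\di D^0-\di D|\le C_R|Y-y|\,\di\Gamma$ before $\tau_R$. The same argument for
$f_n(X^n)-f_n(X^n_0)-\int f_n'(X^n)\,\di N^n$ gives
$|\overline{f'}(X)\,\di D^0|\le C_R|Y-y|\,\di\Gamma$. Together, these bounds yield
\[
|\di D|\le C_R|Y-y|\,\di\Gamma\quad\text{on }[0,\tau_R).
\]
Almost surely this holds for all rational $y$ at once, with the same $C_R$. Therefore the density
$\di D/\di\Gamma$ vanishes, and $D=0$.
\end{proof}

Given $(\mu,\vt)$, let $\mu_n$ have the density $p_n=\varphi_n*\mu$. Put
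$\tilde r_n(\cdot,y)=\varphi_n*r(\cdot,y)$ and
\[
\vt_n(x,y)=\frac{(\varphi_n*J^y)(x)}{\tilde r_n(x,y)\,p_n(x)}
=\int\frac{\bar r(a,y)}{\tilde r_n(x,y)}\,\vt(a,y)\,\frac{\varphi_n(x-a)\,\mu(\di a)}{p_n(x)},
\]
with $\vt_n=0$ where $p_n=0$. By \eqref{e:rb}, these systems satisfy $\AK$ with a common, larger $K$.
Since $\partial_x\tilde r_n=2\tilde r_n\beta_np_n$, their fluxes are
$(\varphi_n*J^y)/\int_0^1\tilde r_n\,\di x$, and these converge vaguely to $J^y$. For $(\mu_n,\vt_n)$, equation
\eqref{e:aut} is an It\^o equation with the bounded continuous drift $b+\Sigma^{00}\vt_np_n$, so it has a
weak solution. Proposition \ref{p:lim} now gives a solution for $(\mu,\vt)$.

\subsection{Uniqueness and the strong Markov property}

We use the driftless form and include $\Lambda$ among the coordinates of $Y$. After renumbering,
\[
Y^1_t=y^1+t,\qquad Y^d_t=y^d+\Lambda_t .
\]
Let $\alpha\ge1$ be a constant to be chosen below, and let $\omega(y)=\exp(-\alpha y^d)$. Note that
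$\omega(Y_t)$ is non-increasing. Fix a $1$-Lipschitz function $f$ with $|f|\le1$, and put
$F(z)=\omega(y)f(z)$. Let $u^+(z)$ and $u^-(z)$ be the supremum and the infimum of
\[
U(Z)=\E\int_0^\infty F(Z_t)\,\di t
\]
over all solutions starting at $z$. Since $\Lambda_t\ge t/K$, we have $|u^\pm(z)|\le K\omega(y)$. For
$\kappa\in(0,1]$, define
\[
w(y,y')=\omega(y)+\omega(y'),\qquad\Phi(y,y')=w(y,y')\,|y-y'|_\kappa^{1/2},
\]
and
\begin{equation}\label{e:M}
M=\sup_{x,y,y'}\frac{u^+(x,y)-u^-(x,y')}{\Phi(y,y')}\in[0,K\kappa^{-1/2}].
\end{equation}

\begin{prp}\label{p:comp}
There is $\alpha$, depending only on $K$ and the dimensions, such that $M\le C$ for all $\kappa\in(0,1]$.
\end{prp}
\begin{proof}
The constants $C$ in this proof do not depend on $\alpha$ or $\kappa$.

1. \emph{Different levels.} We claim that for $|x-x'|<\kappa$
\begin{equation}\label{e:off}
u^+(x,y)-u^-(x',y')\le M\Phi(y,y')+C|x-x'|\,w(y,y')\big(M|y-y'|_\kappa^{-1/2}+1\big).
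\end{equation}
For $x=x'$ this is \eqref{e:M}. Otherwise let $Z$ start at $(x,y)$, let $T$ be as in Lemma \ref{l:wait},
and put $\xi=\E[\int_T^\infty F(Z_t)\,\di t\,|\,\rF_T]$, where $(\rF_t)$ is the filtration of $Z$. By the restart
property, $\xi\le u^+(Z_T)$ a.s. Hence
\[
\xi-u^-(x',y')\le Mw(y,y')\,|Y_T-y'|_\kappa^{1/2}+Kw(y,y')\,\bI(X_T\ne x').
\]
Moreover, $U(Z)\le\omega(y)\E T+\E\xi$, and $\E T+\P(X_T\ne x')\le C|x-x'|$ by Lemma \ref{l:exit}. Now
\eqref{e:off} follows from Lemma \ref{l:wait} with $v=y-y'$. Neither here nor below do we need
$u^\pm$ to be measurable.

2. \emph{One step from a common level.} Let $Z,Z'$ be any solutions starting at $z=(x,y)$ and
$z'=(x,y')$. Write $v=y-y'$, $H=|v|_\kappa$, $w=w(y,y')$ and $\Phi=wH^{1/2}$. Couple the solutions by Lemma
\ref{l:coup}, with $\eta$ so small that $2\eta<\kappa$ and $\eta^{1/16}\le\kappa$. Then $h\le2H$. Since $t$ and
$\Lambda$ are coordinates of $Y$, \eqref{e:coup} gives
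\begin{equation}\label{e:tl}
|\E\tau-\E\tau'|+|\E\Lambda_\tau-\E\Lambda'_{\tau'}|\le C_0H\ell
\end{equation}
with some $C_0\ge1$. Let $H_0=1/(2C_0)$. If $H>H_0$, the ratio in \eqref{e:M} is at most
$KH_0^{-1/2}$. Assume from now on that $H\le H_0$. Then both $\E\Lambda_\tau$ and $\E\Lambda'_{\tau'}$ are at
least $\ell/4$.

By the restart property at $\tau$ and $\tau'$, and by \eqref{e:off} at the two exit points,
\[
U(Z)-U(Z')\le I_1+I_2+MI_3,
\]
where
\begin{align*}
I_1&=\E\int_0^\tau F(Z_t)\,\di t-\E\int_0^{\tau'}F(Z'_t)\,\di t,\\
I_2&=C\eta\,w\,\E\Big[\bI(X_\tau\ne X'_{\tau'})\big(M|v+\Delta|_\kappa^{-1/2}+1\big)\Big],\\
I_3&=\E\Big[\big(\omega(y)\ex^{-\alpha\Lambda_\tau}+\omega(y')\ex^{-\alpha\Lambda'_{\tau'}}\big)
|v+\Delta|_\kappa^{1/2}\Big].
\end{align*}
Below, $o(1)$ denotes a quantity that tends to zero as $\eta\to0$ for fixed $\alpha$ and $\kappa$, uniformly
in the initial points and the solutions. Recall that $\kappa\le H\le1$ and $\eta^2\le C\ell$.

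We have $|F(Z_t)-F(z)|\le2\alpha w|Z_t-z|$ and $\E[\tau\sup_{t\le\tau}|Z_t-z|]\le C\eta^3$, and likewise for
$Z'$. Also, $|F(z)-F(z')|\le2\alpha wH$ and $\E\tau\le K\ell$. With \eqref{e:tl}, this gives
\[
I_1=F(z)\E\tau-F(z')\E\tau'+o(1)w\ell\le(C\alpha+o(1))\,\Phi\ell .
\]

Next, $|v+\Delta|_\kappa\ge H/2$ unless $|\Delta|>\kappa/2$. The latter event has probability at most
$C\eta^2/\kappa^2$, and on it we use $|v+\Delta|_\kappa\ge\kappa$. The first bound in \eqref{e:coup} therefore gives
\[
I_2\le CwH\ell\,(MH^{-1/2}+1)+o(1)Mw\ell\le\big(C+(C+o(1))M\big)\Phi\ell .
\]

Finally, \eqref{e:conc} and \eqref{e:coup} give $\E|v+\Delta|_\kappa^{1/2}\le H^{1/2}(1+C\ell)$. We also have
$|v+\Delta|_\kappa^{1/2}\ge H^{1/2}(1-|\Delta|/\kappa)$. By \eqref{e:ex2}, $\E\Lambda_\tau^2\le C\eta\ell$ and
$\E[\Lambda_\tau|\Delta|]\le C\eta\sqrt{\eta\ell}\le C\sqrt\eta\,\ell$. Hence
\[
\E\big[(1-\ex^{-\alpha\Lambda_\tau})|v+\Delta|_\kappa^{1/2}\big]
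\ge H^{1/2}\Big(\alpha\E\Lambda_\tau-\alpha^2\E\Lambda_\tau^2-\frac\alpha\kappa\E[\Lambda_\tau|\Delta|]\Big)
\ge H^{1/2}\Big(\frac\alpha4-o(1)\Big)\ell .
\]
The same holds for $\Lambda'_{\tau'}$. So $I_3\le\Phi\,\big(1+(C-\alpha/4+o(1))\ell\big)$.

3. \emph{Conclusion.} Adding the three estimates, we obtain
\[
\frac{U(Z)-U(Z')}{\Phi}\le M+\ell\Big(C_1\alpha+o(1)+M\big(C_1-\alpha/4+o(1)\big)\Big),
\]
where $C_1$ does not depend on $\alpha$ or $\kappa$. Choose $\alpha=4(C_1+2)$ and put $C_2=C_1\alpha+1$. Fix $\eta$
so small that both terms $o(1)$ are at most $1$. The right-hand side is then at most $M-\ell(M-C_2)$.
If $M>C_2$, we take the supremum over all solutions and initial points and get
\[
M\le\max\big\{KH_0^{-1/2},\;M-(M-C_2)\eta^2/C\big\}.
\]
As $M$ is finite, it follows that $M\le\max\{KH_0^{-1/2},C_2\}$ in all cases.
\end{proof}

Taking $y=y'$ and letting $\kappa\to0$, we get $u^+=u^-$. Every compactly supported Lipschitz function
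$F$ is a multiple of a function $\omega f$ as above. Hence $\E\int_0^\infty\chi(t)F(Z_t)\,\di t$ is the same
for all solutions starting at $z$, for every such $F$ and every bounded Lipschitz $\chi$; recall that
$t=Y^1_t-y^1$. By continuity in $t$, the law $P_t(z,\cdot)$ of $Z_t$ does not depend on the solution. By
Proposition \ref{p:lim}, it is weakly continuous in $z$.

The restart property now gives $\P(Z_{S+t}\in\cdot\,|\,\rF_S)=P_t(Z_S,\cdot)$ for every solution and every
finite stopping time $S$. This is the strong Markov property, and it determines the
finite-dimensional distributions. Theorem \ref{t:EU} is proved.\qed

\section{Proof of Theorem \ref{t:crit} and Corollary \ref{c:tanh}}

We first show that fluxes form a compact family, and then that the process determines its flux.

\begin{lem}\label{l:closed}
Let $(\mu_n,\vt_n)$ satisfy $\AK$. Then, along a subsequence, $J_n^y\to J^y$ vaguely for all $y$, where $J$
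is the flux of a system that satisfies $\mathbf A_{\mu,\vt}^{K'}$ for some $K'$.
\end{lem}
\begin{proof}
By \eqref{e:rb}, on $(-R,R)$ we have
\begin{equation}\label{e:Jb}
|J_n^y|\le C_R\,\mu_n,\qquad|J_n^y-J_n^{y'}|\le C_R|y-y'|\,\mu_n .
\end{equation}
A diagonal argument gives a subsequence along which $\mu_n\to\mu$ and $J_n^y\to J^y$ vaguely, first
for rational $y$ and then for all $y$. Clearly $\mu([x,x+1])\le2K$. By Helly's theorem,
$r_n(\cdot,y)$ converges in $L^1_{\mathrm{loc}}$ to a right-continuous function $r(\cdot,y)$. It satisfies
both bounds in \eqref{e:rb} and $\int_0^1r\,\di x=1$, and $\di r(\cdot,y)$ is the component of $2J^y$ with
index $0$.

For $j\in\mathbb Z$, let $\rho_{n,j}(y)=\int_j^{j+1}r_n(x,y)\,\di x$, and let $\rho_j(y)$ be its limit. On
$(j-1,j+2)$, the measures $J_n^y/\rho_{n,j}(y)$ satisfy \eqref{e:Jb} with a constant independent of $j$.
These bounds pass to the vague limit. On the same interval, $\rho_j(y)/\bar r(x,y)$ is bounded and
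Lipschitz in $y$, uniformly in $j$. So the measures $\nu^y=J^y/\bar r(\cdot,y)$ satisfy
$|\nu^y|\le C\mu$ and $|\nu^y-\nu^{y'}|\le C|y-y'|\mu$ on the whole line.

For rational $y$, let $\vt(\cdot,y)=\di\nu^y/\di\mu$. Outside one $\mu$-null set of points $x$, this function is
bounded by $C$ and $C$-Lipschitz in $y$. Extend it to all $y$ by continuity, and set it to zero on the
null set. Then $J^y=\bar r\vt\mu$ and $\di r=2\bar r\beta\,\di\mu$ for every $y$. In particular,
\[
|\beta(a,y)|\,\mu(\{a\})=\frac{|r(a,y)-r(a-,y)|}{r(a,y)+r(a-,y)}
\]
is bounded away from $1$ by \eqref{e:rb}. Thus $r$ is the weight and $J$ is the flux of $(\mu,\vt)$.
\end{proof}

This construction preserves the vanishing or the sign of a component of $\vt_n$, and also
independence of a variable. So limits of systems of the form \eqref{e:main} are again of that form.

\begin{lem}\label{l:det}
Let two systems satisfy $\AK$, and fix $y$. If for every $x$ their solutions starting at $(x,y)$ have
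the same law, then their fluxes at $y$ coincide.
\end{lem}
\begin{proof}
Replacing both measures by their sum and multiplying the coefficients by the densities, we may
assume that the systems are $(\mu,\vt)$ and $(\mu,\vt')$. It suffices to show that
$\vt(\cdot,y)=\vt'(\cdot,y)$ $\mu$-a.e. Suppose instead that $B=\{a\colon|\vt-\vt'|(a,y)>2Ku\}$ has positive
measure for some $u>0$. Choose $x$ in the support of $\mu|_B$. Let $Z$ start at $(x,y)$, and let $\tau$ be
the exit time of $X$ from $I=(x-\eta,x+\eta)$.

The semimartingale decomposition of $Z$ is unique, so $\int_0^\tau|\vt-\vt'|(Z)\,\di\Lambda=0$ a.s. On the
event $G=\{\sup_{t\le\tau}|Y_t-y|\le u\}$, this implies $\int_BL^a_\tau\,\mu(\di a)=0$. By \eqref{e:Lpm} and
$\AK$, we have $L^{x\pm}_\tau\ge L^x_\tau/K$. So if $L^x_\tau>0$, then $L^a_\tau>0$ for all $a$ near $x$. By the
choice of $x$, it follows that $L^x_\tau=0$ a.s.\ on $G$. Lemma \ref{l:exit} now gives
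\[
\E L^x_\tau\le\|L^x_\tau\|_2\,\P(G^c)^{1/2}\le C\eta^2/u .
\]
On the other hand, Tanaka's formula and Lemma \ref{l:exit} give
$\E L^x_\tau\ge\eta-C\eta^2-C\eta\,\mu(I\setminus\{x\})$. For small $\eta$ the two bounds contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
The last assertion is Lemma \ref{l:closed}. Assume (a). By that lemma, the limit is the flux of a
system $(\mu,\vt)$. Proposition \ref{p:lim} and Theorem \ref{t:EU} give $(Z^n,A^n)\Rightarrow(Z,A)$ for all
initial data, which is (b). Inversion is continuous on the set of continuous functions with $A_0=0$
and $A_t-A_s\ge t-s$ for $t\ge s$. Composition of continuous functions is continuous as well, so
\eqref{e:conv} follows.

Assume (b). By the implication just proved, any two subsequential limits given by Lemma
\ref{l:closed} have the same solutions for all initial data. By Lemma \ref{l:det} their fluxes coincide.
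Hence the whole sequence of fluxes converges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tanh}]
Consider first the systems $(\mu_\e,(\frac\delta\e\beta,\frac\delta\e\theta,1))$ and
$(\mu,\psi\cdot(\fp\beta,\fp\theta,1))$. For small $\e$ they satisfy $\AK$ with a common $K$. Fix $(t,y)$, let
$r_\e$ and $r$ be their weights, and put $c=\fp\beta(t,\cdot,y)$. Since $\beta$ and $\theta$ are continuous, the
fluxes converge as soon as
\begin{equation}\label{e:goal}
\bar r_\e\,\mu_\e\to\bar r\,\psi\,\mu\quad\text{vaguely}.
\end{equation}

Take $x_-<0$ and $x_+>1$ that are not atoms of $\mu$. The atoms of $\mu_\e$ have mass $\e$, and
$\frac{1+\tanh s}{1-\tanh s}=\ex^{2s}$. So \eqref{e:r} gives, uniformly on $[x_-,x_+]$,
\[
\frac{r_\e(x)}{r_\e(x_-)}=\exp\Big(2\int_{(x_-,x]}c\,\di\mu_\e+o(1)\Big),\qquad
\frac{r(x)}{r(x_-)}=\exp\Big(2\int_{(x_-,x]}c\,\di\mu\Big).
\]
Integrating over $[0,1]$, we see that $r_\e(x_-)\to r(x_-)$.

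Let $q_\e$ on $(0,\mathsf m_\e)$ and $q$ on $(0,\mathsf m)$ be the quantile functions of $\mu_\e$ and $\mu$
restricted to $(x_-,x_+]$, where $\mathsf m_\e$ and $\mathsf m$ are the total masses. Then
$\mathsf m_\e\to\mathsf m$ and $q_\e\to q$ a.e. Moreover,
$\bar r_\e(q_\e(u))=r_\e(x_-)\exp\big(2\int_0^uc(q_\e(v))\,\di v+o(1)\big)$. By dominated convergence, for
continuous $f$ with support in $(x_-,x_+)$,
\[
\int f\bar r_\e\,\di\mu_\e\to
\int_0^{\mathsf m}f(q(u))\,r(x_-)\exp\Big(2\int_0^uc(q(v))\,\di v\Big)\di u .
\]
Where $q(u)$ is not an atom of $\mu$, the integrand equals $(f\bar r)(q(u))$, and $\psi=1$. An atom $a$
contributes
\[
f(a)\,r(a-)\int_0^{\mu(\{a\})}\ex^{2c(a)v}\,\di v=f(a)\,\bar r(a)\,\psi(t,a,y)\,\mu(\{a\}).
\]
This proves \eqref{e:goal}.

By Proposition \ref{p:lim} and Theorem \ref{t:EU},
$(Z^\e,\Lambda^\e)\Rightarrow(Z,\int_0^\cdot\psi(s,Z_s)\,\di\Lambda_s)$. Finally,
$A^\e_t=t+\frac\lambda\e\int_0^t\gamma(s,Z^\e_s)\,\di\Lambda^\e_s$. This integral is a continuous functional of the
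continuous path $Z^\e$ and the non-decreasing path $\Lambda^\e$. The continuous mapping theorem
finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:rate}}

We keep the autonomous notation \eqref{e:aut}, so $A^\e$ is a coordinate of $Z^\e$, and $\mu_\e,\vt_\e$ are
given by \eqref{e:mue}. Let $t\le T$. Constants may depend on $p$, $T$ and the coefficients, but not on
$t,\e,\delta,\lambda$. For $x\in[a^\e_k,a^\e_{k+1})$, put
\[
p_\e(x)=\frac{\e}{a^\e_{k+1}-a^\e_k},\qquad G(x)=p_\e(x)\,(x-a_k^\e)(a^\e_{k+1}-x).
\]
For small $\varrho$ we have $|p_\e-1/\sd|\le C\varrho$, $0\le G\le C\e^2$ and $|G'|\le\e$. At every membrane,
$G=0$ and $G'$ jumps from $-\e$ to $\e$. Hence $\overline{G'}(a^\e_k)=0$ and
$\frac12\di G'=\di\mu_\e-p_\e\,\di x$. The It\^o--Tanaka formula gives
\begin{equation}\label{e:corr}
\di\Lambda^\e=p_\e(X^\e)\Sigma^{00}(Z^\e)\,\di t+\di G(X^\e)
-G'(X^\e)\big(\sigma^0(Z^\e)\,\di W+b^0(Z^\e)\,\di t\big).
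\end{equation}
In particular, $\|\Lambda^\e_t\|_p\le C(t+\e^2+\e\sqrt t)\le C(t+\e^2)$.

1. \emph{The upper bound.} Let $h$ be a mollification of $\vt_\e$ at the scale $\e$, so that
\[
|h-\vt_\e|\le C\e,\qquad|h|+|\nabla h|\le C,\qquad|\nabla^2h|\le C/\e .
\]
Integration by parts gives
\[
\int_0^th(Z^\e)\,\di G(X^\e)=h(Z^\e)G(X^\e)\Big|_0^t-\int_0^tG(X^\e)\,\di h(Z^\e)
-\big\langle h(Z^\e),G(X^\e)\big\rangle_t .
\]
Expand $\di h(Z^\e)$ by It\^o's formula, and note that $G(X^\e)\,\di\Lambda^\e=0$. We find that the supremum of
the right-hand side over $[0,t]$ has $L^p$-norm at most $C(\e t+\e^2)$.

Now multiply \eqref{e:corr} by $h(Z^\e)$ and integrate. With the Lipschitz function
$B=b+\vt_0\Sigma^{00}/\sd$, we obtain
\begin{equation}\label{e:diff}
Z^\e_t-Z_t=\int_0^t\big(\sigma(Z^\e)-\sigma(Z)\big)\di W+\int_0^t\big(B(Z^\e)-B(Z)\big)\di s-M_t+Q_t,
\end{equation}
where
\[
M_t=\int_0^th(Z^\e)G'(X^\e)\sigma^0(Z^\e)\,\di W,\qquad
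\Big\|\sup_{s\le t}|Q_s|\Big\|_p\le C(\varrho t+\e^2).
\]
The BDG inequality and Gronwall's lemma yield
\begin{equation}\label{e:up}
\Big\|\sup_{s\le t}|Z^\e_s-Z_s|\Big\|_p\le C\big(\e\sqrt t+\varrho t+\e^2\big),
\end{equation}
which proves the first assertion.

2. \emph{The lower bound.} Let $\varrho\le C\e$ and $t\le1$. Substituting \eqref{e:up} into \eqref{e:diff}, we get
\[
\|Z^\e_t-Z_t+M_t\|_2\le C(\e t+\e^2).
\]
The function $G^2$ has a Lipschitz derivative that vanishes at the membranes, and
$(G^2)''=3(G')^2-\e^2$ a.e. It\^o's formula for $G^2(X^\e)$ gives
\[
\E\int_0^t\big(3G'(X^\e)^2-\e^2\big)\Sigma^{00}(Z^\e)\,\di s=\mathcal O(\e^3).
\]
Since $\|Z^\e_s-z\|_2\le C(\sqrt s+\e^2)$, the It\^o isometry gives
\[
\|M_t\|_2\ge|h(z)|\Big(\E\int_0^tG'(X^\e)^2\,\Sigma^{00}(Z^\e)\,\di s\Big)^{1/2}-C\e(t+\e^2).
\]
Therefore
\[
\liminf_{\e\to0}\e^{-1}\|Z^\e_t-Z_t\|_2\ge|\vt_0(z)|\big(t\inf\Sigma^{00}/3\big)^{1/2}-Ct,
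\]
and the right-hand side is positive for small $t>0$.\qed

\section{Proof of Theorem \ref{t:no}}

A shift of $X$ by $u$ changes its local time by an amount of order $\sqrt{|u|}$, and the drift feeds this
change back into $X$. We let the two effects alternate, so that an arbitrarily small perturbation
grows to a fixed size.

1. \emph{The coefficients.} Let $\chi$ be smooth with compact support, $|\chi|\le2$, and $\chi(y)=y$ on
$[-1,1]$. For $k\ge2$, put $t_k=2^{-k^2}$ and $c_k=2^{-k^3}$. On $[t_{k+1},t_k]$, choose smooth functions
$\theta$ and $g$ such that:
\begin{itemize}
\item $0\le\theta\le c_k$, the support of $\theta$ lies in $(t_{k+1},t_k/2)$, and $\theta=c_k$ on
$[2t_{k+1},t_k/4]$;
\item $g\ge0$, the support of $g$ lies in $(t_k/2,t_k)$, and $\int_{t_k/2}^{t_k}g\,\di t=c_k$.
\end{itemize}
This can be done with $j$-th derivatives bounded by $C_jc_kt_{k+1}^{-j-1}$, which tends to zero as
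$k\to\infty$. Extended by zero, $\theta$ and $g$ are therefore smooth on $\bR_+$.

Fix $n$, and replace $g$ and $\theta$ by zero on $[0,t_n]$. The two functions have disjoint supports, so the
modified system \eqref{e:ce} is solved by finitely many successive integrations. Let $Z$ and $Z'$ be its
solutions with the same $W$, starting at $(0,0)$ and $(c_n^6,0)$. Put $U=X'-X$ and $V=Y'-Y$. For
$2\le k<n$ we have
\[
|U_{t_{k+1}}|\le c_n^6+4\sum_{j>k}c_j\le c_k .
\]
We claim that, with $C$ independent of $n$ and $k$,
\begin{equation}\label{e:claim}
\P\big(|U_{t_{k+1}}|\ge c_{k+1}^6,\ |U_{t_k}|<c_k^6\big)\le C2^{-k}.
\end{equation}

2. \emph{Proof of \eqref{e:claim}.} Let $s=2t_{k+1}$. We condition on $\rF_s$, and assume that
$u=U_{t_{k+1}}$ satisfies $c_{k+1}^6\le|u|\le c_k$. The process $B_t=X_s+W^0_{s+t}-W^0_s$ is a Brownian motion.
Since $U=u$ on $[t_{k+1},t_k/2]$,
\[
V_{t_k/2}=V_s+\xi,\qquad
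\xi=\int_0^{t_k/2-s}\theta(s+t)\,\di\big(L^{-u}_t(B)-L^0_t(B)\big).
\]
By Tanaka's formula, $\E\sup_{t\le t_k}(|Y_t|+|Y'_t|)\le C\sqrt{t_k}$. So, outside an event of
(unconditional) probability at most $C2^{-k}$, both $Y$ and $Y'$ stay in $[-1,1]$ up to time $t_k$. In that
case $U_{t_k}=u+c_k(V_s+\xi)$. It remains to bound the probability that $\xi$ falls into a given interval
of length $2c_k^5$.

Let $N=\lceil\sqrt{t_{k+1}}/|u|\rceil$, so that $N|u|\le2\sqrt{t_{k+1}}$. After the first visit of $B$ to $0$,
consider $2N$ successive crossings $0\to-u\to0\to\dots\to0$, and let $S$ be the time at which they are
completed. It has the law of the hitting time of $|X_s|+2N|u|$ by a standard Brownian motion. Hence
\[
\P(S>t_k/8\,|\,\rF_s)\le C\big(|X_s|+\sqrt{t_{k+1}}\big)/\sqrt{t_k}.
\]
The expectation of the right-hand side is at most $C\sqrt{t_{k+1}/t_k}\le C2^{-k}$. On $\{S\le t_k/8\}$ we
have $\theta=c_k$ during all the crossings.

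After every second crossing is reflected about $-u/2$, the $2N$ pieces of the path are i.i.d. The
$i$-th piece accumulates no local time at its final level. At its initial level it accumulates
$|u|e_i$, where the $e_i$ are i.i.d.\ exponential variables with mean $2$. For each $i\le N$, toss an
independent fair coin to decide whether to interchange the pieces $2i-1$ and $2i$, reflecting both. This
operation preserves the law of $B$, the time $S$, and the path outside the crossings. On
$\{S\le t_k/8\}$, the value of $\xi$ for the new path is
\[
\xi_0+c_k|u|\sum_{i=1}^N\zeta_i\,(e_{2i}-e_{2i-1}),
\]
where the $\zeta_i$ are independent symmetric signs, independent of $\xi_0$, $S$ and $(e_i)$.

We use the Littlewood--Offord inequality of Erd\H os \cite{Erd}: if $\nu$ of the real numbers $d_i$ satisfy
$|d_i|\ge1$, then $\sum\zeta_id_i$ lies in a given open interval of length $2$ with probability at most
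$2^{-\nu}\binom{\nu}{\lfloor\nu/2\rfloor}\le C(1+\nu)^{-1/2}$. For $d_i=e_{2i}-e_{2i-1}$, the number $\nu$ is
binomial with parameters $N$ and $\ex^{-1/2}$, so $\E(1+\nu)^{-1/2}\le CN^{-1/2}$. Thus the conditional
probability that $S\le t_k/8$ and $\xi$ lies in a given interval of length $2c_k^5$ is at most
\[
C\Big(1+\frac{c_k^4}{|u|}\Big)N^{-1/2}
\le Ct_{k+1}^{-1/4}\big(c_k^{1/2}+c_k^4c_{k+1}^{-3}\big)\le C2^{-k}.
\]
This proves \eqref{e:claim}.

3. \emph{Passage to the limit.} Choose $k_0\ge2$ with $\sum_{k\ge k_0}C2^{-k}\le1/2$. Since $U_{t_n}=c_n^6$,
\eqref{e:claim} gives
\[
\P\big(|X'_{t_{k_0}}-X_{t_{k_0}}|\ge c_{k_0}^6\big)\ge1/2\qquad\text{for all }n>k_0 .
\]
By Proposition \ref{p:lim}, the triples $(Z,Z',W)$ have a weak limit point as $n\to\infty$. In the limit,
$W$ is a Brownian motion in the joint filtration, and both $Z$ and $Z'$ solve \eqref{e:ce} from the
origin. The event in the last display is closed, so the inequality persists. Hence pathwise
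uniqueness fails.

In \eqref{e:ce}, $W$ is a measurable function of $Z$. So the joint law of $(Z,W)$ is unique by Theorem
\ref{t:EU}. If one solution were a function of $W$, then every solution would be the same function of
its Brownian motion, and pathwise uniqueness would hold. Thus there is no strong solution.

The solutions of the mollified equations converge weakly by Theorem \ref{t:crit}. A limit in
probability of a subsequence would be adapted to $W$, and it would solve \eqref{e:ce} by Proposition
\ref{p:lim}. This is impossible.\qed

\end{document}
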